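# A sharper Markov theorem for plats in 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattabriga and Gabrovšek found moves relating any two surface braids whose plat closures are isotopic in a closed 3-manifold $M$. We strengthen their theorem in two ways. First, if stabilization is allowed inside the braid, their five families of Hilden moves can be replaced by $\operatorname{rank}\pi_1(M)$ one-sided loop moves, and by no fewer. Second, we prove the theorem with exact control of the number of strands. We then show that this number cannot be bounded, even for two-strand braids. For example, the $(p,q)$ and $(q,p)$ curves on the Heegaard torus of $S^3$ require exactly $2\min(p,q,|p-q|)$ strands.

## 1. Introduction

### Notation

Let $M=V_+\cup_\Sigma V_-$ be a genus $g$ Heegaard splitting of a closed connected orientable 3-manifold, with meridian systems $c_1^\pm,\dots,c_g^\pm$. Links are smooth and unoriented.

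Fix an arc $\ell\subset\Sigma$ that starts at a point $P_1$ and contains further points $P_2,P_3,\dots$ in order. It serves as the base point of $\Sigma$. Put $\gamma_i=[P_{2i-1},P_{2i}]\subset\ell$.

Let $B_{2n}$ be the braid group of $\Sigma$ based at $P_1,\dots,P_{2n}$, where $n\ge1$. Braids are read downward, from $V_+$ to $V_-$. The *plat closure* $\widehat\beta\subset M$ is obtained by adding caps over the arcs $\gamma_i$ at both ends.

The group $B_{2n}$ is generated by $\sigma_1,\dots,\sigma_{2n-1}$ and by braids $a_j,b_j$ $(1\le j\le g)$ that move $P_1$ around standard loops meeting $\ell$ only in $P_1$. Call a word in these generators an *$n$-word*. The same generators generate the braid group of $\Sigma$ minus a disc [1]. So $n$-words, read in $B_{2n+2}$, give exactly the braids in which the last two points are fixed and the others avoid $\gamma_{n+1}$. Two words that agree in $B_{2n}$ need not agree in $B_{2n+2}$.

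We use the following braids.

- $e_i=\sigma_{2i}\sigma_{2i+1}\sigma_{2i-1}\sigma_{2i}$ exchanges $\gamma_i$ and $\gamma_{i+1}$.
- $\phi_\lambda$ carries $\gamma_1$ around $\lambda\in\pi_1\Sigma$. It is obtained from a fixed word for $\lambda$ by substituting $x\sigma_1^{-1}x\sigma_1^{-1}$ for each generator $x=a_j,b_j$.
- $\bar c_j^\pm$ moves $P_1$ around a simple loop that is isotopic to $c_j^\pm$ and meets $\ell$ only in $P_1$.

Let $\mathcal H_n\le B_{2n}$ be generated by $\sigma_1$, the $e_i$, $\sigma_2\sigma_1^2\sigma_2$ (if $n\geq2$), the $\phi_{a_j}$ and the $\phi_{b_j}$.

### Known results

**Theorem (Cattabriga–Gabrovšek [5]).** Two braids have isotopic plat closures if and only if they are related by the following moves.

- **(M1)–(M5)** Multiplication on either side by a generator of $\mathcal H_n$, in the five families just listed.
- **(M6)** $w\leftrightarrow T_k(w)\sigma_{2k}$, for an $n$-word $w$ and $1\le k\le n$. Here $T_k(w)=E^{-1}wE\in B_{2n+2}$ with $E=e_n\cdots e_{k+1}$.
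- **(P)** The $2g$ plat slides $\beta\leftrightarrow\bar c_j^+\beta$ and $\beta\leftrightarrow\beta\bar c_j^-$.

For $g=0$ this is due to Birman [3], using Hilden's generators [10]. The higher genus problem was posed in [2]. Later work computes the slides for families of manifolds [4] and treats handlebodies [6], keeping the Hilden moves.

Geometric stable equivalence of bridge splittings is proved in [8, 17]. For $g=0$, Hovland [11] identifies Hilden double cosets with bridge positions. Johnson and Tomova [12] gave lower bounds for the number of stabilizations. For example, flipping a high distance $n$-bridge sphere takes $n$ of them. Their bounds are at most linear in the genus and bridge number of the given positions.

### New results

Consider the move

$$\textbf{(L)}\qquad uv\ \longleftrightarrow\ x^{-1}\,u\,\sigma_{2n}\,v\,y .$$

Here $u,v$ are $n$-words, and each of $x,y$ is $1$, $\sigma_{2n+1}$, or $e_ne_{n-1}\cdots e_k$ for some $1\le k\le n$. The move inserts a zigzag in a strand and pulls its two extrema to the ends of the braid. It is a plat analogue of the L-move of Lambropoulou and Rourke [13]. It includes (M6), because
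$$T_k(w)\sigma_{2k}=E^{-1}(wd^{-1})\,\sigma_{2n}\,d\,E,\qquad d=\sigma_{2n-1}\cdots\sigma_{2k}.$$

**Theorem 1.** Let $S\subset\pi_1\Sigma$. The moves (L), (P) and
$$\beta\leftrightarrow\phi_\lambda\beta\qquad(\lambda\in S)$$
generate isotopy of plat closures if and only if the image of $S$ generates $\pi_1M$.

Thus (M1), (M2) and (M3) disappear, and the $4g$ multiplications in (M4) and (M5) reduce to $\operatorname{rank}\pi_1M\le g$. For every splitting of $S^3$, the moves (L) and (P) alone suffice.

For braids with isotopic closures, let $\nu(\beta,\beta')$ be the least $N$ such that they are related by (M1)–(M6) and (P) through braids with at most $2N$ strands. Put $\mathcal H_N^\pm=\langle\mathcal H_N,\bar c_1^\pm,\dots,\bar c_g^\pm\rangle$. Generic isotopies are defined in §2.

**Theorem 2.** Let $\beta$ be an $n$-word, $\beta'$ an $n'$-word, and $N\ge n,n'$. The following are equivalent.

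(a) $\widehat\beta$ and $\widehat{\beta'}$ are joined by a generic isotopy with at most $N$ maxima.

(b) $\beta$ and $\beta'$ are related by (M1)–(M6) and (P) using at most $2N$ strands.

If the closures are knots, these are also equivalent to:

(c) $\beta\sigma_{2n}\sigma_{2n+2}\cdots\sigma_{2N-2}$ and $\beta'\sigma_{2n'}\sigma_{2n'+2}\cdots\sigma_{2N-2}$ have the same class in $\mathcal H_N^+\backslash B_{2N}/\mathcal H_N^-$.

Letting $N$ grow recovers the theorem of [5], which our proofs do not use.

An essential simple closed curve $K\subset\Sigma$ is the plat closure of a two-strand braid $\beta_K$, in which one strand runs around $K$.

**Theorem 3.** Let $\Sigma$ be the Heegaard torus of $S^3$. Let $K,K'$ be the $(p,q)$ and $(q,p)$ curves, where $p\neq q$ are coprime and positive. Then
$$\nu(\beta_K,\beta_{K'})=\min(p,\ q,\ |p-q|).$$

For $g\ge2$, let $\delta(K)$ be the distance in the curve complex from $K$ to the set of curves that bound a disc in $V_+$ or in $V_-$.

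**Theorem 4.** Let $g\ge2$.

(a) If essential separating curves $K,K'$ are isotopic in $M$ but not in $\Sigma$, then $\nu(\beta_K,\beta_{K'})\ge2^{\delta(K)/2-5}$.

(b) Suppose a diffeomorphism of $M$ is isotopic to the identity, preserves $\Sigma$, and moves some isotopy class of curves on $\Sigma$. Then $\nu$ is unbounded on pairs of two-strand braids with isotopic closures.

(c) If the Heegaard splitting is stabilized, then for every $N$ some knot has infinitely many two-strand representatives, any two of which have $\nu>N$.

So every $M$ has a splitting for which the number of strands needed is not bounded by any function of the initial numbers of strands. We do not decide whether such a bound exists when $g=0$.

## 2. Morse links and the proof of Theorem 2

Let $\Gamma_\pm\subset V_\pm$ be one-vertex spines dual to the meridian discs, and put $\Gamma=\Gamma_+\cup\Gamma_-$. Identify $M\setminus\Gamma$ with $\Sigma\times\mathbb R$, with projection $\operatorname{pr}$ and height $h$. Set $h=\pm\infty$ on $\Gamma_\pm$. Near the middle of each edge we use cylindrical coordinates in which $|h|=-\log(\text{radius})$ and $\operatorname{pr}$ forgets the radius.

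A *Morse link* is a link in $\Sigma\times\mathbb R$ on which $h$ is a Morse function. A *Morse isotopy* is an isotopy through Morse links. An isotopy between Morse links is *generic* if it is Morse except at finitely many times, at each of which one of the following occurs:

- a standard birth or death of a *zigzag*, that is, an adjacent maximum and minimum;
- a transverse crossing of the middle part of an edge of $\Gamma$, with the link not tangent to the edge.

The rest of each spine is a star. It can be shrunk toward its vertex and so avoided. Hence, by jet transversality, isotopic Morse links are joined by a generic isotopy. Genericity and a bound on the number of maxima both persist under small smooth perturbations.

### Finger braids

A *finger braid* on the $i$-th pair is a braid with two properties: strands $2i-1$ and $2i$ are the edges of a narrow ribbon from $\gamma_i$ to $\gamma_i$, and deleting these strands leaves the trivial braid. Its *class* is the element of $\pi_1\Sigma$ traced by the ribbon. It is *null* if its class is trivial.

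Every finger braid lies in $\mathcal H_n$. To see this, conjugate by the $e_i$ so that the ribbon is the first pair, and straighten the other strands. Up to a power of $\sigma_1$, the braid is then determined by an element of $\pi_1(\Sigma\setminus\{P_3,\dots,P_{2n}\})$. The standard generators of this group give $\phi_{a_j}$, $\phi_{b_j}$, and conjugates of $\sigma_2\sigma_1^2\sigma_2$ by products of the $e_i$ and $\sigma_{2i-1}$. These all lie in $\mathcal H_n$, since $\sigma_{2i+1}=e_i^{-1}\sigma_{2i-1}e_i$.

Conversely, every listed generator of $\mathcal H_n$ other than the $e_i$ is a finger braid. Let $\mathcal H_n^0$ be the subgroup generated by the $e_i$ and the null finger braids.

### Guides and tethers

Let $L$ be a Morse link with $n$ maxima, and let $s$ be large. Join the maxima to the $n$ arcs $\gamma_i\times\{s\}$ by ascending arcs, one to each. Join the minima to the arcs $\gamma_i\times\{-s\}$ by descending arcs in the same way. Take these *guides* disjoint from each other and, except at their initial points, from $L$.

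Pushing narrow fingers along the guides is a Morse isotopy from $L$ to a plat closure $\widehat\beta$. We call $\beta$ *a braid of $L$*.

A *tether* of a critical point is a homotopy class of paths in $\Sigma$ from its projection to $\ell$. A *tethered link* is a Morse link with a tether at each critical point. For a tethered link, we require each guide to project to the given tether. Such guides exist by general position. Morse isotopies carry tethers along.

**Lemma 5.**

(a) The double coset $\mathcal H_n^0\beta\mathcal H_n^0$ depends only on the Morse isotopy class of the tethered link.

(b) Changing the tether of a maximum from $\tau$ to $\tau\lambda$ multiplies the braid on the left by a finger braid of class $\lambda^{\pm1}$. Every such multiplication arises from a change of guides. The same holds for minima, on the right.

(c) Morse isotopy classes of untethered links with $n$ maxima correspond bijectively to $\mathcal H_n\backslash B_{2n}/\mathcal H_n$.

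*Proof.* By prolonging the guides we can multiply $\beta$ by any $e_i^{\pm1}$ or any finger braid. The first operation changes no tether. The second changes one tether by the class of the finger.

When comparing two systems of guides, we may therefore assume that corresponding guides have the same endpoints. By general position the systems are otherwise disjoint, so we can change one guide at a time.

Suppose we change the finger at a maximum $m$. The resulting braids $\beta,\beta'$ agree below a level just under $m$. Above that level they consist of the same $2n-2$ strands and one ribbon each. Hence $\beta'\beta^{-1}$ is a finger braid whose class is the difference of the tethers. Minima are treated symmetrically.

Finally, a system of guides survives a small perturbation of $L$ and gives the same braid. So the double cosets are constant along Morse isotopies. All three statements follow. ∎

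**Lemma 6.** Let a tethered link $L'$ be obtained from $L$ by a birth in which both new critical points receive the same tether. Then $L$ and $L'$ have braids $uv$ and $u\sigma_{2n}v$, for some $n$-words $u,v$. Conversely, every such pair of braids arises in this way.

*Proof.* Push $L$ into plat form along guides that miss the birth point $Q$. By a level-preserving isotopy supported near the level of $Q$, move $Q$ along the new tether to $P_{2n}$. Move the other points of the link at that level to $P_1,\dots,P_{2n-1}$. We may also arrange that the braid misses $\gamma_{n+1}\times\mathbb R$. The parts above and below $Q$ are then given by $n$-words $u$ and $v$.

A small zigzag, turned about a vertical axis, appears as a curl. Guide its extrema to $\gamma_{n+1}$ and then vertically. The resulting braid is $u\sigma_{2n}v$. Starting this construction from any $u,v$ proves the converse. ∎

**Lemma 7.** The links just before and after a crossing of the $j$-th edge of $\Gamma_+$ have braids $\beta$ and $\bar c_j^+\beta$, for some $\beta$. Every such pair arises from one crossing and Morse isotopies. The same holds for $\Gamma_-$ and $\beta\bar c_j^-$.

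*Proof.* Let $\gamma_1'$ be the arc obtained from $\gamma_1$ by dragging $P_1$ around the loop that defines $\bar c_j^+$. After an isotopy, $\gamma_1\cup\gamma_1'$ is a simple closed curve isotopic to $c_j^+$ and disjoint from the other $\gamma_i$. Lowering the first cap of $\widehat{\bar c_j^+\beta}$ shows that this link is Morse isotopic to $\beta$ capped at the top over $\gamma_1',\gamma_2,\dots,\gamma_n$.

Now consider a crossing. Up to Morse isotopy, an arc with fixed endpoints sweeps across the centre of a small meridian disc $\Delta$, and the rest of the link lies below the level of $\partial\Delta$. Push the other maxima just above this level, away from $\partial\Delta$. Above this level, the two links consist of $n-1$ common small caps and one further cap. That cap lies over one half of $\partial\Delta$ before the crossing, and over the other half afterwards.

Since $c_j^+$ is nonseparating, an isotopy of $\Sigma$ takes the two halves to $\gamma_1,\gamma_1'$ and the small arcs to $\gamma_2,\dots,\gamma_n$. Inserting the trace of this isotopy below the caps gives the two links of the first paragraph. The construction can be reversed, and $\Gamma_-$ is symmetric. ∎

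**Proof of Theorem 2.** Lemmas 5–7 realize each move, including (L), by a generic isotopy with no more maxima than its larger side. So (b) implies (a).

Assume (a). Lemma 5 handles the Morse intervals of the isotopy, and Lemma 7 handles the crossings. Neither adds strands. At a birth, take a plat for the smaller link, with $2k$ strands say. Multiply it on the right by elements $e_i$ and $\sigma_{2i-1}$ so that the strand carrying the birth ends at $P_{2k}$. Then slide the zigzag to the bottom of that strand. The birth becomes $w\to w\sigma_{2k}$, which is an instance of (M6). Deaths are the reverse. So (a) implies (b).

Clearly (c) implies (b). It remains to deduce (c) from (a) for knots.

A small zigzag slides along a monotone arc by Morse isotopy. It also passes a critical point, because an M-shaped arc can be regarded as a maximum with a zigzag on either side. So the position of a small zigzag on a knot does not matter.

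Give each knot with $k$ maxima in the isotopy $N-k$ spare zigzags. At a birth, slide a spare one into place. At a death, keep the zigzag as a spare. This gives an isotopy without births or deaths between the closures of the braids in (c). Lemmas 5 and 7 now give (c). ∎

## 3. Proof of Theorem 1

Write $\sim$ for the equivalence generated by the moves of Theorem 1. These moves preserve link type. Let
$$G_n=\{X\in B_{2n}: X\beta\sim\beta\sim\beta X\text{ for all }\beta\in B_{2n}\}.$$
This is a subgroup. Steps 1–4 hold for every $S$.

**Step 1: $G_n$ contains $\sigma_{2n-1}$ and all the $e_i$.**

In Steps 1 and 2 write
$$p=\sigma_{2n-1},\qquad s=\sigma_{2n},\qquad t=\sigma_{2n+1},\qquad e=e_n=stps.$$
The braid $st^2s$ moves $P_{2n}$ around $\gamma_{n+1}$. It is therefore represented in $B_{2n+2}$ by an $n$-word $z$ that is trivial in $B_{2n}$. Since $t$ commutes with every $n$-word,
$$e^{-1}sp=s^{-1}t^{-1}=z^{-1}st,\qquad sz^{-1}e=t^{-1}ps.\tag{1}$$

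Let $E=e_{n-1}\cdots e_k$ with $1\le k\le n$, so that $E=1$ when $k=n$. For every $n$-word $\beta$, (1) gives
$$(eE)^{-1}\,s\,(p\beta)=(E^{-1}z^{-1})\,s\,\beta\,t,\qquad
\beta\,s\,z^{-1}\,(eE)=t^{-1}(\beta p)\,s\,E.$$
Each of these four expressions is the right side of a move (L). Undoing the moves gives
$$p\beta\sim E^{-1}\beta,\qquad \beta\sim\beta pE.$$
Taking $E=1$ shows that $p\in G_n$. It follows that every $E$, and hence every $e_i$ with $i<n$, lies in $G_n$.

**Step 2: $\mathcal H_n^0\subset G_n$.**

By Step 1 it suffices to treat a null finger braid on the last pair. For $n=1$ it is a power of $p$, so assume $n\geq2$.

A null-homotopy of the core of the ribbon extends to a level-preserving isotopy, fixed at both ends, that makes the core vertical. So the braid is a power of $p$ times an element of the kernel of
$$B_{2n-2}(\Sigma\setminus\gamma_n)\to B_{2n-2}(\Sigma).$$
By general position, this kernel is normally generated by the braid that moves $P_{2n-2}$ around $\gamma_n$. With $q=\sigma_{2n-2}$, that braid is $qp^2q$. It therefore suffices to show that $w=\kappa\, qp^2q\,\kappa^{-1}$ lies in $G_n$ for every $(n-1)$-word $\kappa$.

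In $B_{2n+2}$ the word $\kappa$ commutes with $e$, and the braid relations give
$$e^{-1}pe=t,\qquad e^{-1}qe=(qp)s(qp)^{-1}.$$
Hence $e^{-1}we=w'$, where $w'=(\kappa qp)z(\kappa qp)^{-1}$ is an $n$-word trivial in $B_{2n}$. By (1),
$$e^{-1}\,w\,s\,(p\beta)=(w'z^{-1})\,s\,\beta\,t,\qquad
\beta\,s\,(z^{-1}w)\,e=t^{-1}(\beta p)\,s\,w'.$$
Undoing (L) gives $wp\beta\sim\beta$ and $\beta w\sim\beta p$. Thus $w\in G_n$.

**Step 3: maxima and minima allow the same changes of tether.**

By Step 2 and Lemma 5, every tethered link has a well-defined $\sim$-class, which is invariant under Morse isotopy. By Lemma 6, it is also invariant under the birth or death of a pair with equal tethers.

Let $\Lambda_+$ be the set of $\lambda\in\pi_1\Sigma$ such that replacing the tether $\tau$ of a maximum by $\tau\lambda$ never changes the $\sim$-class. Define $\Lambda_-$ in the same way for minima. Both are subgroups.

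Two finger braids on the same pair with the same class differ by a null one. So $\lambda\in\Lambda_+$ as soon as, for each $n$, some finger braid $X$ of class $\lambda$ on the first pair satisfies $X\beta\sim\beta$ for all $\beta$. In particular $S\subset\Lambda_+$.

Let $\lambda\in\Lambda_-$, and let $m$ be a maximum with tether $\tau$. Create a zigzag next to $m$, forming a small M-shaped arc, and give both new critical points the tether $\tau\lambda$. Change the tether of the new minimum to $\tau$, and cancel this minimum against $m$. The result is the original link with $\tau$ replaced by $\tau\lambda$. Hence $\Lambda_-\subset\Lambda_+$. By symmetry the two groups are equal. Call this group $\Lambda$.

**Step 4: $\Lambda$ contains all conjugates of the $c_j^\pm$.**

Let $c=\bar c_j^+$, and let $X$ be any finger braid on the first pair. We claim that
$$Xc\beta\sim X\beta\quad\text{for all }\beta.\tag{2}$$
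These are braids of $\widehat{c\beta}$ and $\widehat\beta$, with some tether $\xi$ at the first maximum and trivial tethers elsewhere.

In both links, replace the first cap by an M-shaped arc over $\gamma_1$. Give its left maximum and its minimum trivial tethers, and give its right maximum the tether $\xi$. This is a birth with equal tethers. Guide the new minimum straight down past the levels of $c$, whose loop it misses, and then identically in the two links.

After spreading the points along $\ell$, we obtain braids $Yc\beta'$ and $Y\beta'$ in $B_{2n+2}$, where $Y$ is a finger braid on the second pair. The conjugate $c^{-1}Yc$ is a finger braid on that pair with the same class as $Y$. By (P) and Step 2,
$$Yc\beta'=c\,(c^{-1}Yc)\beta'\sim(c^{-1}Yc)\beta'\sim Y\beta'.$$
This proves (2).

We also have $X\sigma_1^{\pm1}\beta\sim X\beta$, because $X\sigma_1X^{-1}$ is a null finger braid. For a suitable sign, $C=c\sigma_1^{\pm1}c$ carries $\gamma_1$ once around the simple curve $c_j^+$. Removing its three factors in turn gives $XC\beta\sim X\beta$. Thus $XCX^{-1}\beta\sim\beta$ for all $\beta$.

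The class of $XCX^{-1}$ is an arbitrary conjugate of $c_j^+$, so all these conjugates lie in $\Lambda_+$. The same argument at the bottom puts the conjugates of $c_j^-$ in $\Lambda_-$.

**Sufficiency.** By Step 4, $\Lambda$ contains the kernel of $\pi_1\Sigma\to\pi_1M$. If $S$ generates $\pi_1M$, it follows that $\Lambda=\pi_1\Sigma$. Then all finger braids lie in $G_n$, so $\mathcal H_n\subset G_n$. Since (M6) is a case of (L), Theorem 2 completes the proof.

**Necessity.** Suppose $S$ generates a proper subgroup $A$ of $\pi_1M$. Form $\pi_1M*_A\pi_1M$, and let $\iota_\downarrow,\iota_\uparrow$ be the inclusions of the two factors.

Given a braid whose closure is a knot, orient the knot and traverse its strands in order. Each strand determines an element of $\pi_1M$. Apply $\iota_\downarrow$ or $\iota_\uparrow$ to this element according to the direction of travel, and multiply the results.

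Changing the starting point conjugates the product. Reversing the orientation inverts it and swaps the two factors. So whether the product is trivial depends only on the braid. Each move preserves this property:

- A slide changes none of the elements of $\pi_1M$.
- The move (L) splits one strand into two parts traversed in the same direction, separated by a trivial strand.
- Multiplication by $\phi_\lambda$ inserts $\iota_\uparrow(\lambda)^{-1}\iota_\downarrow(\lambda)$, which is trivial for $\lambda\in S$.

Choose $\lambda$ with image outside $A$. The braids $1,\phi_\lambda\in B_2$ both close to the unknot. The product is trivial for the first. It is nontrivial for the second, by the normal form theorem for amalgamated products. Hence $1\not\sim\phi_\lambda$. ∎

## 4. Lower bounds

We carry a copy of $\Sigma$ along with the knot and follow its level curves. Comparing surfaces by Cerf theory in this way goes back to Rubinstein and Scharlemann [16]; see also [12]. Using a knot on a surface to exclude short intersection curves is in the spirit of Pardon [15].

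A *lift* of a curve $K\subset\Sigma$ is the graph of a Morse function $K\to\mathbb R$. Any lift can be reduced to a lift with one maximum by Morse isotopy and deaths. The lifts with one maximum are all Morse isotopic to $\widehat{\beta_K}$.

### 4.1 A family of surfaces

Let $K,K'$ be as in Theorem 3 or Theorem 4(a), and suppose $\nu(\beta_K,\beta_{K'})\le N$. Theorem 2 gives a generic isotopy with at most $N$ maxima from a lift of $K$ to a lift of $K'$.

Extend the function defining the first lift over $\Sigma$, and let $u_0:\Sigma\to M$ be its graph. Isotopy extension gives embeddings $u_r:\Sigma\to M$, $0\le r\le1$, such that $u_r(K)$ is the moving knot.

The isotopy takes the surface framing of $K$ to that of $K'$. On the torus, both framings have self-linking number $pq$. For separating curves, each is the unique framing whose longitude is null-homologous in the knot exterior.

The vertical annulus over $K'$ also induces the surface framing. So, by a further isotopy fixing the final knot, we can make $u_1(\Sigma)$ contain a vertical annulus $K'\times J$ around that knot, where $J$ is an interval.

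Now perturb the family and put $f_r=h\circ u_r$. By transversality and Cerf theory [7], we may assume the following for all $r$.

- The set $u_r^{-1}(\Gamma)$ is finite.
- Off this set, every critical point of $f_r$ is nondegenerate or of birth–death type.
- A finite level contains at most two critical points. If it contains two, they are nondegenerate and their heights cross transversally as $r$ varies.

A *circle* at time $r$ is a component of a regular level set of $f_r$. For a circle or regular level set $c$, put $c^*=\operatorname{pr}u_r(c)\subset\Sigma$. Circles persist for nearby times, with the same isotopy classes of $c$ and $c^*$.

Write $i$ for geometric intersection number. We need four facts.

**(F1)** The map $u_0$ misses $\Gamma$, and $\operatorname{pr}u_0\simeq\mathrm{id}$.

**(F2)** At time $1$ there is a circle $c$ with $c\simeq K$ and $c^*\simeq K'$.

**(F3)** Every regular level set $C$ satisfies $i(C,K)\le2N$.

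**(F4)** If the times and heights of two regular level sets $C,C'$ are sufficiently close to a given pair $(r,t)$, then $i(C,C')\le4$ and $i(C^*,C'^*)\le4$.

The first two hold by construction. For (F3), move to a nearby time at which the knot is Morse. It then consists of at most $2N$ monotone arcs.

For (F4), note that $f_r^{-1}(t)$ consists topologically of closed curves, isolated points, and a four-valent graph with at most two vertices and four edges. Up to isotopy and inessential components, $C$ and $C'$ are smoothings of this set. Two smoothings can be drawn so that they are disjoint near the vertices and cross at most once along each edge. The same applies to the projections.

**Cutting the surface.** Fix $r$. Choose regular values $\pm s$ so large that $\{|f_r|\ge s\}$ lies in small disjoint discs around the points of $u_r^{-1}(\Gamma)$. Cut $\Sigma$ along the levels $\pm s$ and $t\pm\varepsilon$, where $t$ runs over the finitely many critical values in $(-s,s)$ and $\varepsilon$ is small.

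A *level disc* is a disc in $\Sigma$ bounded by a circle. Since $\Sigma$ is not a sphere, any two level discs are nested or disjoint. Let $D_1,\dots,D_k$ be maximal among the discs bounded by cutting circles. They cover $\{|f_r|\ge s\}$.

Each piece $Z$ outside these discs is either an annulus without critical points or a component of some $f_r^{-1}[t-\varepsilon,t+\varepsilon]$. It has nonempty boundary, and $\chi(Z)\ge-2$. Each inessential boundary circle of $Z$ is some $\partial D_j$. Let $\widehat Z$ be the union of $Z$ and the adjacent discs $D_j$. The essential cutting circles divide $\Sigma$ into the surfaces $\widehat Z$.

### 4.2 The lower bound in Theorem 3

Assume $p<q$, and suppose $N<\min(p,q-p)$.

A regular level set $C$ is null-homologous mod $2$. So is $C^*$, because $u_r(\Sigma)$ separates $S^3$. Each of them therefore has an even number of essential components, all parallel.

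By (F3), every essential circle $c$ satisfies $i(c,K)\le N$. The classes $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$ meet $K$ in $q$, $p$, $q-p$ and $p+q$ points. So the class $(a,b)$ of $c$ satisfies $|ab|\ge2$.

The surface $u_r(\Sigma)$ and the level torus meet transversally along $u_r(c)$, so they induce the same framing on it. Comparing self-linking numbers shows that the class $(a',b')$ of $c^*$ satisfies $a'b'=ab$. In particular $|a'b'|\geq2$.

Call a primitive class with $|ab|\ge2$ *steep* if $|b|>|a|$, and *flat* if $|b|<|a|$. If $(a,b)$ is steep and $(x,y)$ is flat, then
$$|bx-ay|\ge(|a|+1)(|y|+1)-|ay|\ge3.$$

Label each essential circle $c$ by the pair (type of $c$, type of $c^*$). Suppose essential circles $c,c'$ lie in level sets as in (F4). Since essential components come in pairs, $i(c,c')\le1$ and $i(c^*,c'^*)\le1$. So $c$ and $c'$ have the same label.

We now show that the label is constant in time.

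Suppose there is an essential circle at time $r$. Every such circle is parallel, through circles, to a cutting circle. Essential cutting circles on the same piece have the same label, and $\Sigma$ is connected. So all essential circles at time $r$ have the same label. By persistence, nearby times have this label too.

Suppose there is no essential circle at time $r$. Then $\Sigma=\widehat Z$ for a piece $Z$ of genus one, which must contain two saddles. At nearby times $r'\ne r$ these saddles have different heights. A level between them cuts $Z$ into planar pieces, so it contains a nonseparating circle. Thus all these times have labels, and by (F4) the labels agree.

The label therefore extends to a locally constant function on $[0,1]$. By (F1), its two entries agree near time $0$. By (F2), they differ at time $1$. This is a contradiction. ∎

### 4.3 Proof of Theorem 4

**(a)** Suppose $N<2^{\delta(K)/2-5}$, that is, $\delta(K)>10+2\log_2N$. We show that $K$ and $K'$ are isotopic in $\Sigma$.

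Call a finite family of disjoint level discs at time $r$ *admissible* if their interiors contain $u_r^{-1}(\Gamma)$ and each $(\partial D)^*$ is null-homotopic. Given such a family, the restriction of $\operatorname{pr}u_r$ to its complement extends to a map $\psi_r:\Sigma\to\Sigma$.

Any two such maps agree outside a disjoint union of discs. Since $\pi_2\Sigma=0$, the homotopy class of $\psi_r$ does not depend on the choices. An admissible family persists for nearby times and gives the same homotopy class.

Let $I$ be the set of times at which an admissible family exists and $\psi_r\simeq\mathrm{id}$. This set is open, and it contains $0$ by (F1). An essential circle misses all level discs. So at times in $I$ we have $c^*\simeq c$ for every essential circle $c$.

Let $r$ lie in the closure of $I$. By persistence, $c^*\simeq c$ holds for essential circles at time $r$ as well. We claim that the family $D_1,\dots,D_k$ of §4.1 is admissible.

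Suppose instead that some $(\partial D_j)^*$ is essential. Among the circles in $D_j$ at the level of $\partial D_j$ whose projections are essential, choose an innermost one, $d$. Consider the planar region just inside $d$, bounded by circles of that level. It maps into one of the two handlebodies bounded by the level surface, and its other boundary circles are null-homotopic in that surface. By Dehn's lemma, $d^*$ bounds a disc in $V_+$ or $V_-$.

Let $Z$ be the piece adjacent to $D_j$ on the outside. It has an essential boundary circle $c$, since otherwise $\chi(\Sigma)=\chi(\widehat Z)\ge-1$. In particular $Z$ is not an annulus, so it surrounds a critical level. By (F3) and (F4),
$$i(K,c)\le2N,\qquad i(c,d^*)=i(c^*,d^*)\le4.$$
Two curves with intersection number $m>0$ have distance at most $2+2\log_2m$ [9, Lemma 2.1]. Hence $\delta(K)\le10+2\log_2N$, a contradiction. This proves the claim.

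So $\psi_r$ is defined, and it is homotopic to $\psi_{r'}$ for nearby $r'\in I$. Thus $I$ is closed, and $I=[0,1]$. Now (F2) gives $K\simeq K'$.

**(b)** Let $\Phi$ be the diffeomorphism. We use the standard limiting argument found in [9].

The closure of the set of meridians of a handlebody is nowhere dense in the space $\mathcal{PML}(\Sigma)$ of projective measured laminations [14]. The points moved by $\Phi$ form a nonempty open set. Filling uniquely ergodic laminations are dense, so we can choose one, $\mu$, that is moved by $\Phi$ and lies outside the closures of both meridian sets.

Separating curves are also dense. Choose separating curves $K_j\to\mu$. For large $j$ we have $\Phi(K_j)\not\simeq K_j$.

Moreover $\delta(K_j)\to\infty$. Otherwise, after passing to a subsequence, there are paths of fixed length from $K_j$ to meridians whose vertices converge in $\mathcal{PML}(\Sigma)$. Consecutive limits have zero intersection number, so they all equal $\mu$. This puts $\mu$ in the closure of a meridian set, contrary to its choice.

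Now apply (a) to $K_j$ and $\Phi(K_j)$.

**(c)** Choose a ball that meets $\Sigma$ in a once-punctured torus, whose boundary $\omega$ is the equator of the ball. Rotate the ball through a full turn about its polar axis, tapering the rotation off in a collar. This is an isotopy from the identity to a diffeomorphism that preserves both handlebodies and restricts on $\Sigma$ to the Dehn twist $T_\omega$.

As in (b), choose a separating curve $K$ with $\delta(K)>10+2\log_2N$. Since $\omega$ is a meridian, $i(K,\omega)>0$. So the curves $T_\omega^k(K)$, $k\in\mathbb Z$, are pairwise non-isotopic in $\Sigma$. They are all isotopic in $M$, and they have the same value of $\delta$. Apply (a). ∎

## 5. The upper bound in Theorem 3

Regard $S^3$ as the unit sphere in $\mathbb C^2$, with $h=\log|z/w|$ and $\operatorname{pr}=(\arg z,\arg w)$. The function
$$\eta=\tanh h=|z|^2-|w|^2$$
is smooth on all of $S^3$. If $\eta$ is Morse with $k$ maxima on every knot of an isotopy, then a small perturbation of that isotopy is generic with $k$ maxima.

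Assume $p<q$. By Theorem 2, it suffices to join a lift of $K$ to a lift of $K'$ by one such isotopy with $k=q-p$, and by another with $k=p$.

**Using $q-p$ maxima.** Parametrize $K$ as $(e^{ipt},e^{iqt})/\sqrt2$, and apply the rotations
$$R_\varphi(z,w)=(z\cos\varphi+w\sin\varphi,\ -z\sin\varphi+w\cos\varphi).$$
On $R_\varphi K$ we have
$$\eta=\sin2\varphi\,\cos\big((q-p)t\big).$$
For $0<\varphi<\pi/2$ this is Morse with $|q-p|$ maxima. Near the two ends of this interval, $R_\varphi K$ is a lift of a $(p,q)$ curve and of a $(q,p)$ curve respectively.

The same computation applies to the $(1,0)$ curve. It joins any lift of that curve with one maximum to any such lift of the $(0,1)$ curve, keeping $\eta$ Morse with one maximum.

**Using $p$ maxima.** On $\{z\ne0\}$ use the coordinates $(\theta,\zeta)=(\arg z,\,w/|z|)$, so that $h=-\log|\zeta|$. The curves
$$t\mapsto(pt,\zeta_r(t)),\qquad\zeta_r(t)=r+(1-r)e^{iqt},$$
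are embedded for $0\le r<1$. They start at $K$ and converge to a $p$-fold cover of a $(1,0)$ curve.

Perturb the family near $r=\tfrac12$ so that the zeros of $(r,t)\mapsto\zeta_r(t)$ are nondegenerate and occur at distinct times. Near each zero, $|\zeta_r|^2$ has a unique critical point $t(r)$, a nondegenerate minimum. Choose a smooth function $\theta_r$ that equals $p\,t(r)$ near each of these times.

Now multiply $\zeta_r(t)$ by $\exp(-A\cos(pt-\theta_r))$. This preserves embeddedness, and the height becomes
$$A\cos(pt-\theta_r)-\log|\zeta_r(t)|.$$
In a fixed neighbourhood of each zero, both terms increase before $t(r)$ and decrease after it. Outside these neighbourhoods, the second term is uniformly bounded in $C^2$. So for large $A$, the function $\eta$ is Morse with exactly $p$ maxima throughout.

We have thus joined a lift of $K$ to an arbitrarily thin cable $Q$ of an unknot $O$, where $O$ is a lift of the $(1,0)$ curve with one maximum. The map $R=R_{\pi/2}$ reverses $h$. So the image of this isotopy under $R$ joins a lift of $K'$ to $R(Q)$, again with $p$ maxima.

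It remains to join $Q$ to $R(Q)$. The first construction joins $O$ to $R(O)$ with $\eta$ Morse and one maximum. A sufficiently thin cable carried along this isotopy stays $C^2$-close to a $p$-fold cover of the moving unknot, so it has exactly $p$ maxima. It ends as a thin cable of $R(O)$ with the same slope as $R(Q)$, because the isotopy and $R$ both preserve the orientation of $S^3$ and the Seifert framing. Two such cables are isotopic through thin cables.

Hence $\nu(\beta_K,\beta_{K'})\le\min(p,q-p)$. With §4.2, this proves Theorem 3. ∎
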